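# Schrödinger perturbations without time slicing: short proofs of the majorization and 4G theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan and Szczypkowski bounded the Schrödinger perturbation of a transition density by a second, majorizing transition density. We prove their theorem with one explicit supersolution and one change of variables. The proof needs fewer hypotheses and gives a smaller bound, which is optimal when the majorization constant is at least 2. We also obtain their sharp 4G inequality by completing two squares, and give a short proof of their Gaussian estimates.

## 1. Introduction

Let $(X,\mathcal M,dz)$ be a $\sigma$-finite measure space. A *kernel* is a jointly measurable function $p(s,x,t,y)\in[0,\infty]$ of real times $s<t$ and points $x,y\in X$. It is a *transition density* if it satisfies the Chapman–Kolmogorov equation
$$
\int_X p(s,x,u,z)\,p(u,z,t,y)\,dz=p(s,x,t,y),\qquad s<u<t .
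$$
We use the convention $0\cdot\infty=0$. The *Schrödinger perturbation* of a kernel $p$ by a measurable $q:\mathbb R\times X\to[0,\infty]$ is $\tilde p=\sum_{n\ge0}p_n$, where $p_0=p$ and
$$
p_n(s,x,t,y)=\int_s^t\!\!\int_X p(s,x,u,z)\,q(u,z)\,p_{n-1}(u,z,t,y)\,dz\,du .
$$
A function $Q(s,t)\in[0,\infty)$ is *superadditive* if $Q(s,u)+Q(u,t)\le Q(s,t)$ for $s<u<t$.

Let $p^*$ be a transition density, let $Q$ be superadditive, and let $C\ge1$ and $\eta\ge0$. We consider the following conditions, for all $s<t$ and $x,y\in X$:
$$
p(s,x,t,y)\le C\,p^*(s,x,t,y), \tag{1}
$$
$$
\int_s^t\!\!\int_X p(s,x,u,z)\,q(u,z)\,p^*(u,z,t,y)\,dz\,du\le[\eta+Q(s,t)]\,p^*(s,x,t,y). \tag{2}
$$

### Previous results

The main theorem of Bogdan and Szczypkowski [BS, Theorem 1.1] assumes (1), (2) and $\eta<1$. It also assumes that $p$ is a transition density and that $Q(s,t)$ is right-continuous in $s$ and left-continuous in $t$. Its conclusion is
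$$
\tilde p(s,x,t,y)\le\Big(\frac{C}{1-\eta-\varepsilon}\Big)^{1+Q(s,t)/\varepsilon}p^*(s,x,t,y),\qquad 0<\varepsilon<1-\eta . \tag{3}
$$
The theorem is used in this form in [BBS], and I know of no later improvement of the bound or its proof.

The proof in [BS] has four steps:

1. Partition $[s,t]$ into intervals on which $Q$ is small [BS, Lemma 2.3].
2. Invoke a convolution identity for the terms $p_n$ [BHJ1, Lemma 1].
3. Bound $p_n$ by induction on both $n$ and the number of intervals [BS, Lemma 2.2].
4. Sum a negative binomial series.

One can instead sum a geometric series on each interval, as in Khasminskii's lemma. The resulting estimates can be joined using the Chapman–Kolmogorov equation for $\tilde p$ [BHJ1, Lemma 2], or by a discrete Gronwall argument as in [BHJ2, Theorem 3.2]. These variants still need the partition and a lemma for joining the pieces.

More is known when $p^*=p$. For $Q(s,t)=\beta(t-s)$, Bogdan, Hansen and Jakubowski [BHJ1] proved by a combinatorial argument that $\tilde p\le(1-\eta)^{-1}e^{Q/(1-\eta)}p$. Jakubowski [J] improved the factor to $(1-\eta)^{-1-Q/\eta}$ for $0<\eta<1$ and general $Q$. Bogdan, Jakubowski and Sydor [BJS] gave a short inductive proof of that bound, but their induction uses $p^*=p$.

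### What is new

**Theorem 1.** *Let $p$ be any kernel, $p^*$ a transition density and $Q$ any superadditive function. If (1) and (2) hold with $C\ge1$ and $0\le\eta<1$, then for all $s<t$ and $x,y\in X$,*
$$
\tilde p(s,x,t,y)\le\frac{C}{1-\eta}\,\exp\Big(\frac{Q(s,t)}{1-\eta}\Big)\,p^*(s,x,t,y). \tag{4}
$$
*In particular, (3) holds for every $\varepsilon\in(0,1-\eta)$.*

The proof, in Section 2, uses none of the four steps above and quotes no result on perturbation series. It needs neither continuity of $Q$ nor the Chapman–Kolmogorov equation for $p$.

The bound (4) extends that of [BHJ1] to arbitrary majorants. In contrast to (3), its growth rate in $Q$ does not depend on $C$. Section 3 shows that (4) is optimal for every $C\ge2$.

Sections 4 and 5 give short proofs of the other two theorems of [BS]: the 4G inequality with its optimal constant, and the resulting Gaussian estimates. Sections 3–5 are not needed for Theorem 1.

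## 2. Proof of Theorem 1

We use the classical principle that a supersolution dominates a positive Neumann series, with an exponential weight in the spirit of Bielecki [Bi]. The key step is to use the accumulated mass of the potential as the variable of integration.

Fix $t$ and $y$, and put $\kappa=1/(1-\eta)$. For $s<t$ and $x\in X$ define
$$
f(s,x)=p^*(s,x,t,y),\qquad F(s,x)=C\kappa\,e^{\kappa Q(s,t)}f(s,x),
$$
$$
K\varphi(s,x)=\int_s^t\!\!\int_X p(s,x,u,z)\,q(u,z)\,\varphi(u,z)\,dz\,du .
$$
The function $Q(\cdot,t)$ is nonincreasing, so $F$ is measurable. It suffices to prove
$$
Cf+KF\le F. \tag{5}
$$
Indeed, by (1) the partial sums $S_n=\sum_{j<n}p_j(\cdot,\cdot,t,y)$ satisfy $S_0=0$ and $S_{n+1}\le Cf+KS_n$. So (5) gives $S_n\le F$ for all $n$, which proves (4).

Fix $(s,x)$ and put $A=Q(s,t)$. If $f(s,x)=\infty$, then (5) is trivial. If $f(s,x)=0$, then $KF(s,x)\le C\kappa e^{\kappa A}Kf(s,x)=0$ by (2). Otherwise let
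$$
m(r)=\frac1{f(s,x)}\int_s^r\!\!\int_X p(s,x,u,z)\,q(u,z)\,f(u,z)\,dz\,du,\qquad s\le r\le t .
$$
By (2), $m(t)\le\eta+A$. Thus $m$ is nondecreasing and absolutely continuous.

Let $s<r<t$. Write (2) with endpoint $(r,w)$ in place of $(t,y)$, multiply by $f(r,w)$, and integrate in $w$. Tonelli's theorem and the Chapman–Kolmogorov equation for $p^*$ give $m(r)\le\eta+Q(s,r)$. By superadditivity,
$$
Q(r,t)\le A-Q(s,r)\le\min\{A,\ A+\eta-m(r)\}.
$$
Insert this bound and substitute $v=m(r)$:
$$
\begin{aligned}
\frac{KF(s,x)}{Cf(s,x)}=\int_s^t\kappa e^{\kappa Q(r,t)}\,m'(r)\,dr
&\le\int_0^\eta\kappa e^{\kappa A}\,dv+\int_\eta^{\eta+A}\kappa e^{\kappa(A+\eta-v)}\,dv\\
&=(\kappa\eta+1)e^{\kappa A}-1=\kappa e^{\kappa A}-1 .
\end{aligned}
$$
This is (5), so (4) holds.

To deduce (3), put $D=C/(1-\eta-\varepsilon)$. Then $C\kappa\le D$ and
$$
e^{\kappa\varepsilon}\le\frac1{1-\kappa\varepsilon}=\frac{1-\eta}{1-\eta-\varepsilon}\le D .
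$$
Hence $C\kappa e^{\kappa A}\le D^{1+A/\varepsilon}$. ∎

## 3. Optimality

**Proposition 2.** *Let $C\ge2$, $0\le\eta<1$, $T>0$ and $Q(s,t)=t-s$. Consider all transition densities $p$ and $p^*>0$ and all potentials $q$ on a two-point space that satisfy (1) and (2). The supremum of $\tilde p(0,x,T,y)/p^*(0,x,T,y)$ over these data and over $x,y$ equals $C\kappa e^{\kappa T}$, where $\kappa=1/(1-\eta)$.*

*Proof.* The upper bound is Theorem 1. For the lower bound take $X=\{0,1\}$ with counting measure, and set
$$
p^*(s,x,t,0)=1/C,\qquad p^*(s,x,t,1)=1-1/C .
$$
This is a transition density, and $Cp^*\ge1$. So (1) holds whenever $p$ is the transition function of a Markov chain.

If $\eta=0$, let $p$ be the identity matrix, $q=1$ and $x=y=0$. Then (2) holds and the ratio is $Ce^T$.

If $\eta>0$, take $N>0$ and let $p(s,x,t,y)=(e^{(t-s)W})_{xy}$, where
$$
W=\begin{pmatrix}-1/\eta&1/\eta\\ N&-N\end{pmatrix},\qquad
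q=\begin{pmatrix}0\\ \eta N\end{pmatrix},\qquad
\varphi=\begin{pmatrix}0\\ \eta\end{pmatrix}.
$$
Entrywise $q\le\mathbf 1-W\varphi$. Hence for every $r>0$,
$$
\int_0^r e^{uW}q\,du\le r\mathbf 1+\varphi-e^{rW}\varphi\le(r+\eta)\mathbf 1 ,
$$
which gives (2).

The perturbation series is the Dyson series of $e^{(t-s)H}$ with $H=W+\operatorname{diag}q$. The eigenvalues $\mu_-<0<\mu_+$ of $H$ solve
$$
\mu^2+\big[(1-\eta)N+1/\eta\big]\mu-N=0 .
$$
As $N\to\infty$ we have $\mu_+\to\kappa$ and $\mu_-/N\to-1/\kappa$. Therefore
$$
\frac{\tilde p(0,1,T,0)}{p^*(0,1,T,0)}=CN\,\frac{e^{T\mu_+}-e^{T\mu_-}}{\mu_+-\mu_-}\longrightarrow C\kappa e^{\kappa T}.\qquad ∎
$$

We make no claim of optimality for $C<2$. When $p^*=p$ and $\eta>0$, the bound of [J, BJS] is better than (4).

## 4. The 4G theorem

For $d\ge1$, $c>0$, $s<t$ and $x,y\in\mathbb R^d$ let
$$
g_c(s,x,t,y)=\Big(\frac{c}{4\pi(t-s)}\Big)^{d/2}\exp\Big(-\frac{c|y-x|^2}{4(t-s)}\Big).
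$$
Fix $0<a<b$. Put $\alpha=a/(b-a)$, so that $1+\alpha=b/(b-a)$, and let $\tau_0=\max\{\alpha,1/\alpha\}$. Define
$$
\ell(\tau)=\ln(1+\tau)-\frac{\tau-\alpha}{1+\tau}\ln(\alpha\tau),\qquad
L=\max_{\tau\ge\tau_0}\ell(\tau),\qquad
M=\big[(1+\alpha)e^{L}\big]^{d/2}.
$$
The maximum exists because $\ell(\tau_0)=\ln(1+\tau_0)>-\ln\alpha=\lim_{\tau\to\infty}\ell(\tau)$.

**Theorem 3** ([BS, Theorem 1.3]). *For all $s<u<t$ and $x,z,y\in\mathbb R^d$,*
$$
\frac{g_b(s,x,u,z)\,g_a(u,z,t,y)}{g_a(s,x,t,y)}\le M\max\{g_{b-a}(s,x,u,z),\ g_a(u,z,t,y)\}. \tag{6}
$$
*No smaller constant works. If $a/b\ge1/(1+e^{-1/2})$, then $M=(1-a/b)^{-d}$.*

With a nonoptimal constant, the inequality goes back to Zhang [Z, proof of (4.4)]. The optimal constant is found in [BS, Lemma 3.1] by a constrained optimization with several boundary cases. We avoid that optimization by bounding the maximum below by a weighted geometric mean. The weight is chosen to make the exponent a perfect square.

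*Proof.* Let $R$ be the left side of (6), and put $G_1=g_{b-a}(s,x,u,z)$ and $G_2=g_a(u,z,t,y)$. Set
$$
\tau=\frac{u-s}{t-u},\qquad (v,w)=\sqrt{\frac{a}{4(t-u)}}\;(z-x,\ y-z).
$$
All values $\tau>0$ and $v,w\in\mathbb R^d$ occur. The definition of $g_c$ and the identity
$$
\frac{|v|^2}{\tau}+|w|^2-\frac{|v+w|^2}{1+\tau}=\frac{|v-\tau w|^2}{\tau(1+\tau)}
$$
give
$$
\frac{R}{G_1}=\big[(1+\alpha)(1+\tau)\big]^{d/2}\exp\Big(-\frac{|v-\tau w|^2}{\tau(1+\tau)}\Big), \tag{7}
$$
$$
\frac{G_1}{G_2}=(\alpha\tau)^{-d/2}\exp\Big(|w|^2-\frac{|v|^2}{\alpha\tau}\Big). \tag{8}
$$
Put $\theta=(\tau-\alpha)/(1+\tau)$ and multiply (7) by the $\theta$-th power of (8). Since
$$
\frac{|v-\tau w|^2}{\tau}+(\tau-\alpha)\Big(\frac{|v|^2}{\alpha\tau}-|w|^2\Big)=\frac{|v-\alpha w|^2}{\alpha},
$$
the result is
$$
\frac{R}{G_1^{1-\theta}G_2^{\theta}}=\big[(1+\alpha)e^{\ell(\tau)}\big]^{d/2}\exp\Big(-\frac{|v-\alpha w|^2}{\alpha(1+\tau)}\Big). \tag{9}
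$$

*The inequality.* If $\tau\le\tau_0$, then $1+\tau\le e^{\ell(\tau_0)}\le e^L$, and (7) gives $R\le MG_1$. If $\tau>\tau_0$, then $0<\theta<1$, and (9) gives $R\le MG_1^{1-\theta}G_2^\theta\le M\max\{G_1,G_2\}$.

*Optimality.* Given $\tau>\tau_0$, choose $w$ with $(1-\alpha/\tau)|w|^2=\frac d2\ln(\alpha\tau)$, and take $v=\alpha w$. Then $G_1=G_2$ by (8), so (9) reads
$$
R=\big[(1+\alpha)e^{\ell(\tau)}\big]^{d/2}\max\{G_1,G_2\}.
$$
By continuity of $\ell$, the supremum of this factor over $\tau>\tau_0$ is $M$.

*The closed form.* The condition on $a/b$ says that $\alpha\ge e^{1/2}$, so $\tau_0=\alpha$. For $\tau\ge\alpha$ put $\rho=(1+\tau)/(1+\alpha)$. Using $\ln\rho\le\rho-1$ and $\rho\le\tau/\alpha$, we get
$$
(1+\tau)\ln\rho=(1+\alpha)\ln\rho+(\tau-\alpha)\ln\rho\le(\tau-\alpha)\Big(1+\ln\frac\tau\alpha\Big)\le(\tau-\alpha)\ln(\alpha\tau).
$$
Thus $\ell(\tau)\le\ln(1+\alpha)=\ell(\alpha)$, and $M=(1+\alpha)^d=(1-a/b)^{-d}$. ∎

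## 5. Gaussian estimates

Let $X=\mathbb R^d$ with Lebesgue measure, and keep $a,b,M$ from Section 4. Write $B_r=\{x:|x|<r\}$. For $d\ge3$ and time-independent $q\ge0$ put
$$
c_0=\frac{\Gamma(d/2-1)}{4\pi^{d/2}},\qquad
I_r(q)=\sup_{x}\int_{|z-x|<r}\frac{q(z)}{|z-x|^{d-2}}\,dz .
$$

**Theorem 4.**

(i) *Suppose $p(s,x,t,y)\le\Lambda e^{\lambda(t-s)}g_b(s,x,t,y)$ with $\Lambda\ge1$ and $\lambda\in\mathbb R$. Suppose also that (2) holds with $(g_b,g_a)$ in place of $(p,p^*)$, and that $\Lambda\eta<1$. Then*
$$
\tilde p(s,x,t,y)\le\frac{\Lambda(b/a)^{d/2}}{1-\Lambda\eta}\exp\Big(\frac{\Lambda Q(s,t)}{1-\Lambda\eta}+\lambda(t-s)\Big)\,g_a(s,x,t,y).
$$

(ii) *Suppose $d\ge3$, $q$ is time-independent, $h>0$ and $I_{\sqrt h}(q)<\infty$. Then (2) holds for $(g_b,g_a)$ with*
$$
\eta=b\,c_0M\,I_{\sqrt h}(q),\qquad Q(s,t)=\frac{2M\,I_{\sqrt h}(q)}{h\,|B_1|}\,(t-s).
$$

This contains [BS, Theorem 1.4]. Part (i) implies the estimate there in the same way that (4) implies (3). In part (ii), $\eta$ is the same as in [BS], and $Q$ is smaller by a factor of $2^d$.

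*Proof.* (i) We have $g_b\le(b/a)^{d/2}g_a$. Apply Theorem 1 with $p^*=e^{\lambda(t-s)}g_a$ and $C=\Lambda(b/a)^{d/2}$, and with $\Lambda\eta,\Lambda Q$ in place of $\eta,Q$.

(ii) Put $r=\sqrt h$ and $T=t-s$. For $c>0$ write $\gamma_u=g_c(0,0,u,\cdot)$ and
$$
k_c=\int_0^T\gamma_u\,du,\qquad \Phi(x)=\int_0^\infty\gamma_u(x)\,du=c\,c_0|x|^{2-d}.
$$
Then $k_c=\Phi-\gamma_T*\Phi$. As in [BS, Lemma 4.2], we bound $k_c$ by a local part plus an averaged part. Here the mean value property gives this directly.

Let $\sigma=\mathbf 1_{B_r}/|B_r|$ and $\Psi=\Phi-\sigma*\Phi$. The function $\Phi$ is superharmonic, and harmonic away from $0$, so $0\le\Psi\le\Phi\mathbf 1_{B_r}$ almost everywhere. Hence, almost everywhere,
$$
k_c-\sigma*k_c=\Psi-\gamma_T*\Psi\le\Phi\mathbf 1_{B_r}.
$$
We have $\int k_c=T$ and $\sigma*q\le I_r(q)/(r^2|B_1|)$. Therefore, at every point,
$$
k_c*q\le(\Phi\mathbf 1_{B_r})*q+k_c*\sigma*q\le\Big(c\,c_0+\frac{T}{h|B_1|}\Big)I_r(q).
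$$
Now use (6), bounding the maximum by the sum. The left side of (2), divided by $g_a(s,x,t,y)$, is at most
$$
M\big[(k_{b-a}*q)(x)+(k_a*q)(y)\big]\le M\Big(b\,c_0+\frac{2T}{h|B_1|}\Big)I_r(q).\qquad ∎
$$

## References

[Bi] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[BBS] K. Bogdan, Y. Butko and K. Szczypkowski, *Majorization, 4G Theorem and Schrödinger perturbations*, J. Evol. Equ. 16 (2016), 241–260; arXiv:1411.7907.

[BHJ1] K. Bogdan, W. Hansen and T. Jakubowski, *Time-dependent Schrödinger perturbations of transition densities*, Studia Math. 189 (2008), 235–254; arXiv:0806.3549.

[BHJ2] K. Bogdan, W. Hansen and T. Jakubowski, *Localization and Schrödinger perturbations of kernels*, Potential Anal. 39 (2013), 13–28; arXiv:1201.4530.

[BJS] K. Bogdan, T. Jakubowski and S. Sydor, *Estimates of perturbation series for kernels*, J. Evol. Equ. 12 (2012), 973–984; arXiv:1201.4538.

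[BS] K. Bogdan and K. Szczypkowski, *Gaussian estimates for Schrödinger perturbations*, Studia Math. 221 (2014), 151–173; arXiv:1301.4627.

[J] T. Jakubowski, *On combinatorics of Schrödinger perturbations*, Potential Anal. 31 (2009), 45–55.

[Z] Q. S. Zhang, *On a parabolic equation with a singular lower order term. II. The Gaussian bounds*, Indiana Univ. Math. J. 46 (1997), 989–1020.
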